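\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{{\mathrm e}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\nb}{n_{\mathrm b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arg}{Arg}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title{Topology in shallow-water waves: \\ an elementary proof of the violation of \\ bulk-edge correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

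\begin{abstract}
The rotating shallow-water model with odd viscosity has a bulk Chern number, yet the number of its edge modes on a half-plane varies with the boundary condition. Graf, Jud and Tauber traced this mismatch to a failure of Levinson's theorem at infinite momentum. We give a short, self-contained proof of their theorem. Written for the normal velocity alone, the boundary problem is governed by one explicit function. That function omits a half-line inside the band and is real below it, so that both the winding of the scattering amplitude and the number of edge modes can be read off from a few signs. No general form of Levinson's theorem is needed.
\end{abstract}

\section{Introduction}

Band topology is a property of linear wave equations, be they quantum or classical. In fluid dynamics it accounts for the equatorial waves of the rotating shallow-water model \cite{DMV17}. If an odd-viscous term is added, the eigenspaces of that model converge at large momentum, and its upper band acquires the Chern number $C_+=2$ \cite{Souslov19,TDV19}.

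The bulk-edge correspondence \cite{Hatsugai93} then predicts that a net number of two edge mode branches is attached to this band along a coast. Tauber, Delplace and Venaille \cite{TDV20} observed one, two or three, depending on the boundary condition, and detected the difference in a scattering phase at infinity. Graf, Jud and Tauber \cite{GJT21} turned this into a theorem for a one-parameter family of boundary conditions. The total winding of the scattering amplitude is $C_+$, the part gathered at finite momentum counts edge modes, and the part gathered at infinity does not.

Their proof writes the amplitude in terms of determinants of bulk eigensections. At finite momentum it invokes the relative Levinson theorem of Graf and Porta \cite[Thm.~6.11]{GP13}. At infinity it expands the determinant and locates the zeros of the leading term by an ansatz, keeping track of the branches of a square root. The scattering approach has since been applied to loops of boundary conditions \cite{TT21} and to the classification of local self-adjoint ones \cite{GT24}.

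In this paper we prove the whole theorem from one exact formula. Eliminating all fields but the normal velocity replaces the determinant by
\[
 J=a\omega^2+(1-a)k^2-\nu\omega k(\mu-\ii\kappa).
\]
Here $a$ labels the boundary condition, $\nu$ is the odd viscosity, $\omega$ the frequency, $k$ and $\kappa$ the momenta along and across the coast, and $\mu$ the decay rate of the evanescent wave. Inside the band, $J/a$ is never negative or zero, so its principal argument is a global phase. Below the band, $J$ is real and its zeros are the edge modes, up to an explicit correction on the lines $\omega=|k|$. Both sides of Levinson's theorem are thereby computed directly. Beyond linear differential equations with constant coefficients, we use only winding numbers, Stokes' theorem and the implicit function theorem. The argument is tailored to the family of \cite{GJT21} and does not aim at the generality of \cite{GP13,GT24}.

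The ingredients have precedents. Reducing the shallow-water system to one velocity component, at the cost of a spurious root and of a Kelvin wave to be added by hand, goes back to Matsuno \cite{Matsuno66} in the inviscid equatorial setting. With odd viscosity, the first relation in \eqref{eq:elim} below and the Kelvin wave appear in \cite{TDV20}. The function $J$ plays the role of the classical Jost function, and the Chern number enters through a transition function, as in \cite{GP13,GJT21}. What is new, to our knowledge, is the proof by way of the closed form of $J$ and its signs.

A different edge index, the spectral flow through the gap, is related to boundary conditions by $K$-theory in \cite{KS25} and, for elliptic operators, by Maslov indices in \cite{Bal26}. It need not agree with the count considered here.

Sect.~\ref{sec:main} sets up the model and states the theorem, which is proved in Sect.~\ref{sec:proofs}. The appendix computes the Chern number.

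\section{Shallow-water model and its topology}\label{sec:main}

\subsection{The model}

The unknowns are the surface height $\eta$ and the horizontal velocity $(u,v)$. The linearized equations of motion are $\ii\partial_t\psi=\mathcal H\psi$, with
\begin{equation}\label{eq:H}
 \psi=\begin{pmatrix}\eta\\u\\v\end{pmatrix},\qquad
 \mathcal H=\begin{pmatrix}
 0&-\ii\partial_x&-\ii\partial_y\\
 -\ii\partial_x&0&-\ii(f+\nu\nabla^2)\\
 -\ii\partial_y&\ii(f+\nu\nabla^2)&0
 \end{pmatrix}.
\end{equation}
As in \cite{GJT21}, the Coriolis parameter $f$ and the odd viscosity $\nu$ are positive and $4\nu f<1$. We set $k_0=\sqrt{f/\nu}$.

\subsection{Topology in the bulk}

We denote the momentum $(k_x,k_y)$ by $(k,\kappa)$ and view $z=k+\ii\kappa$ as a point of the sphere $S^2=\mathbb C\cup\{\infty\}$. The plane waves $\widehat\psi\,\ee^{\ii(kx+\kappa y-\omega t)}$ form three bands, $\omega=0$ and $\omega=\pm\omega_+$, where
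\[
 \omega_+=\sqrt{|z|^2+m^2},\qquad m=f-\nu|z|^2 .
\]
We are concerned with the upper one. A section of its eigenbundle is called \emph{regular} on a subset of $S^2$ if it is continuous and non-zero there, and smooth at the finite points. The unit eigenvector
\begin{equation}\label{eq:section}
 \widehat\psi^\infty(z)=\frac{1}{\sqrt2\,\omega_+\bar z}
 \begin{pmatrix}|z|^2\\ \omega_+k-\ii\kappa m\\ \omega_+\kappa+\ii km\end{pmatrix}
\end{equation}
is regular on $\mathbb C$ (see App.~\ref{app:chern} for $z=0$). Its third component $\hat v^\infty$ vanishes only at the two real points $z=\pm k_0$. Since $m/\omega_+\to-1$ at infinity,
\begin{equation}\label{eq:section_infty}
 (\bar z/z)\,\widehat\psi^\infty(z)\to (0,1,-\ii)^T/\sqrt2,\qquad (z\to\infty).
\end{equation}
The eigenprojection $P$ therefore extends to $S^2$. Its Chern number, computed in App.~\ref{app:chern}, is
\begin{equation}\label{eq:chern}
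 C_+=\frac1{2\pi\ii}\int_{\mathbb R^2}\tr\big(P[\partial_kP,\partial_\kappa P]\big)\,\dd k\,\dd\kappa=2 .
\end{equation}

\subsection{Edge modes}

On the half-plane $y\ge0$ we impose $v=0$ and $\partial_xu+a\partial_yv=0$ at $y=0$, where $a\in\mathbb R$. Solutions $\psi(y)\ee^{\ii(kx-\omega t)}$ obey
\begin{equation}\label{eq:ode}
 \omega\eta=ku-\ii v',\qquad \omega u=k\eta-\ii Mv,\qquad \omega v=-\ii\eta'+\ii Mu,
\end{equation}
with $M=m_0+\nu\partial_y^2$ and $m_0=f-\nu k^2$, together with
\begin{equation}\label{eq:bc}
 v(0)=0,\qquad \ii ku(0)+av'(0)=0 .
\end{equation}
At fixed $k$ the upper band starts at the \emph{band limit}
\[
 \wb(k)=\omega_+(k,0)=\sqrt{k^2+m_0^2}.
\]
The \emph{gap} is the region $0<\omega<\wb(k)$. An \emph{edge mode} is a non-zero solution of (\ref{eq:ode}, \ref{eq:bc}) in the gap that decays as $y\to\infty$.

\begin{defn}
Let $k$ increase through $\mathbb R$. Each branch of edge modes that emerges from the band limit counts $+1$, and each one that disappears into it counts $-1$. The total is denoted by $\nb$.
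\end{defn}

The bulk-edge correspondence would state $\nb=C_+$. The defect turns out to be
\[
 w(a)=\begin{cases}0,&|a|>\sqrt2,\\ \sign(a),&0<|a|<\sqrt2.\end{cases}
\]

\begin{prop}\label{prop:nb}
For $a\notin\{0,\pm\sqrt2\}$, branches meet the band limit at finitely many points, and $\nb=2-w(a)$. Thus $\nb=2,3,1,2$ on the four intervals of $a$, in increasing order.
\end{prop}

In \cite{GJT21} this phase diagram is a corollary of the main theorem. Here it is proved directly.

\subsection{Scattering theory}

Fix a point $\zeta$ with $\Im\zeta>0$ and a section $\widehat\psi$ that is regular on $S^2\setminus\{\zeta\}$. The choice made in \cite{GJT21} is $\widehat\psi=\frac{\bar z-\bar\zeta}{z-\zeta}\,\widehat\psi^\infty$ with $\zeta$ imaginary.

\begin{defn}
Let $\kappa>0$, $z\ne\zeta$ and $\omega=\omega_+(k,\kappa)$. The \emph{scattering state} is the solution of (\ref{eq:ode}, \ref{eq:bc}) of the form
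\begin{equation}\label{eq:scat}
 \widehat\psi(\bar z)\,\ee^{-\ii\kappa y}+S(z)\,\widehat\psi(z)\,\ee^{\ii\kappa y}+\psi_{\mathrm{ev}}(y),
\end{equation}
with $\psi_{\mathrm{ev}}$ decaying as $y\to\infty$. The coefficient $S$ is the \emph{scattering amplitude}.
\end{defn}

Existence and uniqueness are part of Lemma~\ref{lem:J}. For $\epsilon>0$ let $\mathcal C_\epsilon$ be the curve
\begin{equation}\label{eq:curve}
 z=\frac1{\lambda_x-\ii\epsilon}+\ii\epsilon,\qquad \lambda_x \text{ running from } +\infty \text{ to } -\infty .
\end{equation}
It is the counterclockwise circle with diameter $[\ii\epsilon,\ii(\epsilon+\epsilon^{-1})]$, and it encloses $\zeta$ for all small $\epsilon$. We split it into the arc $\mathcal C_{\epsilon,\lambda}$ where $|\lambda_x|\le\lambda$, which passes near $\infty$, and the rest $\mathcal C^\perp_{\epsilon,\lambda}$, which tends to the segment $[-1/\lambda,1/\lambda]$ as $\epsilon\to0$.

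\begin{thm}[Graf, Jud, Tauber \cite{GJT21}]\label{thm:main}
Let $a\in\mathbb R\setminus\{0,\pm\sqrt2\}$.
\begin{itemize}
\item (Bulk-scattering correspondence) For every $\epsilon>0$, with $\zeta$ chosen inside $\mathcal C_\epsilon$,
\begin{equation}\label{eq:BSC}
 C_+=\frac1{2\pi\ii}\int_{\mathcal C_\epsilon}S^{-1}\dd S .
\end{equation}
\item (Relative Levinson's theorem) There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$,
\begin{equation}\label{eq:Lev}
 \nb=\lim_{\epsilon\to0}\frac1{2\pi\ii}\int_{\mathcal C^\perp_{\epsilon,\lambda}}S^{-1}\dd S .
\end{equation}
\item (Violation of Levinson's theorem) For the same $\lambda$,
\begin{equation}\label{eq:viol}
 \lim_{\epsilon\to0}\frac1{2\pi\ii}\int_{\mathcal C_{\epsilon,\lambda}}S^{-1}\dd S=w(a).
\end{equation}
If $a>\sqrt2$ (resp.\ $a<-\sqrt2$), there is exactly one edge mode branch for large positive (resp.\ negative) $k$. It merges with the band at infinity, with
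\begin{equation}\label{eq:beta}
 \omega/\wb(k)\to\beta:=2\sqrt{a^2-1}\,/a^2 .
\end{equation}
In all other cases, and so at both ends if $|a|<\sqrt2$, the frequencies of edge modes stay bounded as $|k|\to\infty$. In particular no edge mode comes near the band.
\end{itemize}
\end{thm}

\begin{rem}
Merging at infinity is meant in the compactified sense of \cite{GJT21}, called an improper merger in \cite{GT24}: the frequency and the (imaginary) transverse momenta diverge along with $k$. The position of $\zeta$ in \eqref{eq:BSC} is the one underlying the proof in \cite{GJT21}. It matters, as the integral vanishes if $\zeta$ lies outside the circle. The other two statements allow for more general sections, see Rem.~\ref{rem:gauge}.
\end{rem}

\section{Proofs}\label{sec:proofs}

Throughout, $a\notin\{0,\pm\sqrt2\}$ and $\omega>0$.

\subsection{The scalar problem and its Jost function}

Let $\omega\neq|k|$. The first two equations in \eqref{eq:ode} are equivalent to
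\begin{equation}\label{eq:elim}
 (\omega^2-k^2)\,u=-\ii(kv'+\omega Mv),\qquad (\omega^2-k^2)\,\eta=-\ii(\omega v'+kMv),
\end{equation}
and the third one then becomes
\begin{equation}\label{eq:scalar}
 (M^2-\partial_y^2)\,v=(\omega^2-k^2)\,v .
\end{equation}
Solutions of \eqref{eq:ode} thus correspond bijectively to those of \eqref{eq:scalar}. If $v(0)=0$, then $Mv(0)=\nu v''(0)$. So, after multiplying its second equation by $\omega^2-k^2$, the boundary condition \eqref{eq:bc} reads
\begin{equation}\label{eq:B}
 v(0)=0,\qquad Bv:=\big(a\omega^2+(1-a)k^2\big)v'(0)+\nu\omega k\,v''(0)=0 .
\end{equation}

The characteristic polynomial of \eqref{eq:scalar} is $\nu^2r^4-(1-2\nu m_0)r^2+\wb^2-\omega^2$. As a quadratic in $r^2$ it has discriminant $1-4\nu f+4\nu^2\omega^2>0$. We call its roots $\mu^2>-\kappa^2$, so that
\begin{equation}\label{eq:vieta}
 \mu^2-\kappa^2=2k^2+c,\qquad \nu^2\mu^2\kappa^2=\omega^2-\wb^2,\qquad c:=\frac{1-2\nu f}{\nu^2}>0 .
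\end{equation}
We take $\mu>0$. Inside the band we take $\kappa>0$, and then $\omega=\omega_+(k,\kappa)$. In the gap we take $\kappa=\ii s$ with $0<s<\mu$. The band limit is $\kappa=0$, and near it $\mu$ and $\omega$ are analytic functions of $k$ and $\kappa^2$, by \eqref{eq:vieta}.

The solution $\phi(y)=\ee^{\ii\kappa y}-\ee^{-\mu y}$ has $\phi(0)=0$, $\phi'(0)=\mu+\ii\kappa$ and $\phi''(0)=-(\mu+\ii\kappa)(\mu-\ii\kappa)$. Hence $B\phi=(\mu+\ii\kappa)J$, where
\begin{equation}\label{eq:J}
 J(k,\kappa)=a\omega^2+(1-a)k^2-\nu\omega k(\mu-\ii\kappa).
\end{equation}
We use this definition also for $\omega=|k|$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item[(a)] At a point of the gap with $\omega\ne|k|$ there is an edge mode if and only if $J(k,\ii s)=0$. It is unique up to multiples.
\item[(b)] For $\kappa>0$ we have $J/a\notin(-\infty,0]$, and $\Im(J/a)$ has the sign of $ak$. The scattering state exists and is unique. With $\hat v$ the third component of $\widehat\psi$,
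\begin{equation}\label{eq:S}
 S(z)=-\frac{(\mu-\ii\kappa)\,\bar J}{(\mu+\ii\kappa)\,J}\cdot\frac{\hat v(\bar z)}{\hat v(z)} .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The decaying solutions of \eqref{eq:scalar} with $v(0)=0$ are the multiples of $\phi$, and $\mu+\ii\kappa=\mu-s\ne0$.

(b) We have $\Im J=\nu\omega k\kappa$, which vanishes only for $k=0$, and there $J/a=\omega^2>0$. Since $\omega^2-k^2=\kappa^2+m^2>0$, the reduction to \eqref{eq:scalar} applies. The condition $v(0)=0$ fixes the evanescent part of \eqref{eq:scat} and leaves $v=\hat v(\bar z)\bar\phi+S\hat v(z)\phi$. Here $\hat v(z)\ne0$, because $z$ is not real. As $B$ has real coefficients and $B\phi\neq0$, the equation $Bv=0$ has the unique solution \eqref{eq:S}.
\end{proof}

On the band limit, $j(k):=J(k,0)$ is real and analytic. From $\wb\sim\nu k^2$ and $\mu\sim\sqrt2|k|$ we get
\begin{equation}\label{eq:j}
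 j(0)=af^2,\qquad \lim_{k\to\pm\infty}\frac{j(k)}{\nu^2k^4}=a\mp\sqrt2 .
\end{equation}
These three values are the origin of the three transitions. We fix $K>\max(k_0,|\zeta|)$ such that $j(k)$ has the sign of $a\mp\sqrt2$ for $\pm k\ge K$, and set $\lambda_0=1/K$.

\subsection{Bulk-scattering correspondence}

\begin{proof}[Proof of Thm.~\ref{thm:main}, eq.~\eqref{eq:BSC}]
Write $\widehat\psi=h\widehat\psi^\infty$, where $h$ is continuous and non-zero on $\mathbb C\setminus\{\zeta\}$. By \eqref{eq:section_infty}, $hz/\bar z$ has a non-zero limit at $\infty$. So $h$ has winding number $-2$ along large circles, and hence along $\mathcal C_\epsilon$. Now insert $\hat v(z)=h(z)\hat v^\infty(z)$ in \eqref{eq:S}. Except for $1/h(z)$, every factor is continuous and non-zero on the whole half-plane $\kappa>0$, and so does not wind. Therefore $S$ has winding number $2=C_+$.
\end{proof}

\subsection{Relative Levinson's theorem for finite momentum}

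We first deal with the lines $\omega=|k|$, which Lemma~\ref{lem:J} leaves out. Since $\wb^2-k^2=m_0^2$, they lie in the gap except at $k=\pm k_0$, where they touch the band limit. Let $r_1<r_2$ be the roots of $\nu r^2-r+m_0$, which are real because $4\nu m_0<1$. They satisfy
\begin{equation}\label{eq:r}
 r_1+r_2=1/\nu,\qquad r_1r_2=k_0^2-k^2 ,
\end{equation}
so that $r_2>0$ and $r_1$ has the sign of $k_0-|k|$.

\begin{lem}\label{lem:lines}
On the lines $\omega=|k|$ there is one edge mode for each $k\in(-k_0,0)$, the Kelvin wave. Apart from it, an edge mode occurs for at most one value of $k$, which lies in $(0,k_0)$.
\end{lem}

\begin{proof}
Let $\sigma=\sign(k)$. Upon eliminating $\eta=\sigma u-\ii v'/\omega$, the system \eqref{eq:ode} becomes
\begin{equation}\label{eq:lines}
 (M+\sigma\partial_y)v=0,\qquad \ii\omega(M-\sigma\partial_y)u=v''+k^2v .
\end{equation}
The kernel of $M\pm\partial_y$ is spanned by $\ee^{\mp r_1y}$ and $\ee^{\mp r_2y}$. It contains a non-zero decaying function vanishing at $y=0$ only for the upper sign and $|k|<k_0$. That function is then a multiple of $\chi=\ee^{-r_1y}-\ee^{-r_2y}$.

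If $v\equiv0$, then $(M-\sigma\partial_y)u=0$, and \eqref{eq:bc} says $u(0)=0$. This leaves exactly $-k_0<k<0$ and $u\propto\chi$, which is the Kelvin wave.

If $v\not\equiv0$, then $0<k<k_0$ and we may take $v=\chi$. Since $(M-\partial_y)\ee^{-r_ly}=2r_l\ee^{-r_ly}$ for $l=1,2$, the only decaying solution $u$ of \eqref{eq:lines} is given by
\[
 2\ii ku=(r_1+k^2/r_1)\,\ee^{-r_1y}-(r_2+k^2/r_2)\,\ee^{-r_2y}.
\]
Inserting this in \eqref{eq:bc} and dividing by $r_2-r_1$ yields $k^2/(k_0^2-k^2)=1-2a$, which has at most one solution in $(0,k_0)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:nb}]
We first find the signed number $n_J$ of branches of zeros of $J$ in the gap, counted by the same rule as $\nb$. Such a branch can meet the band limit only at a zero $k_*$ of $j$. By \eqref{eq:j} and analyticity there are finitely many of those, and $k_*\ne0$. The function $J(k,\ii s)$ is real, and $\omega$, $\mu$ are even in $s$, so that
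\[
 \partial_sJ(k,\ii s)\big|_{s=0}=-\nu\wb k .
\]
By the implicit function theorem the zeros near $(k,s)=(k_*,0)$ form a single analytic curve $s=s(k)$. By monotonicity in $s$, the sign of $s(k)$ is that of $kj(k)$. Only the part $s>0$ belongs to the gap. Thus $k_*$ contributes half the jump of $\sign(kj(k))$, whatever the order of the zero. Summing these jumps over $k>0$ and over $k<0$, we obtain from \eqref{eq:j}
\[
 n_J=\tfrac12\big(\sign(a-\sqrt2)-\sign a\big)+\tfrac12\big(\sign(a+\sqrt2)-\sign a\big)=-w(a).
\]

By Lemma~\ref{lem:J}(a), the contributions to $\nb$ and $n_J$ agree except at $k=\pm k_0$. To compare them there, note that on the lines \eqref{eq:scalar} reads $(M+\partial_y)(M-\partial_y)v=0$. For $\omega=|k|<k_0$ we thus have $(s,\mu)=(r_1,r_2)$, and \eqref{eq:J}, \eqref{eq:r} give
\[
 J=k^2-k|k| .
\]
\begin{itemize}
\item At $-k_0$ we get $j(-k_0)=2k_0^2\ne0$, so there is no contribution to $n_J$. The Kelvin wave emerges there and contributes $+1$ to $\nb$.
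\item At $k_0$ the curve of zeros is $s=r_1(k)$, for $k<k_0$ and hence on both sides by analyticity. It contributes $-1$ to $n_J$. But its part in the gap lies on the line $\omega=k$, which by Lemma~\ref{lem:lines} carries no edge mode near $k_0$. So there is no contribution to $\nb$.
\end{itemize}
Altogether $\nb=n_J+2=2-w(a)$.
\end{proof}

The integrals in \eqref{eq:Lev} and \eqref{eq:viol} add up to $2$, by \eqref{eq:BSC}. In view of Prop.~\ref{prop:nb}, eq.~\eqref{eq:Lev} is therefore a consequence of \eqref{eq:viol}, which we prove next.

\subsection{Failure of Levinson's theorem at infinity}

\paragraph{Winding number at infinity.}
On the disc $D=\{|z|>K\}\cup\{\infty\}\subset S^2$ the function $\hat v$ is continuous and has no zeros, by \eqref{eq:section} and \eqref{eq:section_infty}. So $\hat v=\ee^{L}$ with $L$ continuous on $D$. On the part $\kappa>0$ of $D$, eq.~\eqref{eq:S} becomes
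\[
 S=-\exp\Big(L(\bar z)-L(z)-2\ii\Arg(\mu+\ii\kappa)-2\ii\Arg(J/a)\Big).
\]
Here $\Arg$ is the principal argument, and the exponent is continuous by Lemma~\ref{lem:J}(b).

Let $0<\lambda<\lambda_0$. The arc $\mathcal C_{\epsilon,\lambda}$ satisfies $|z|\ge(\lambda^2+\epsilon^2)^{-1/2}$, so it lies in $D$ for small $\epsilon$. The integral of $S^{-1}\dd S$ along it is the increment of the exponent. As $\epsilon\to0$, its initial point tends to $1/\lambda$ and its final point to $-1/\lambda$. At both, $L(\bar z)-L(z)$ and $\Arg(\mu+\ii\kappa)$ tend to $0$.

It remains to find the limit $\theta_\pm$ of $\Arg(J/a)$ at $\pm1/\lambda$. There $j/a$ has the sign of $1\mp\sqrt2/a$. It is positive, giving $\theta_\pm=0$, unless $0<\pm a<\sqrt2$. In that case $ak>0$, so $J/a$ approaches the negative axis from above and $\theta_\pm=\pi$. The limit in \eqref{eq:viol} is thus
\[
 (\theta_+-\theta_-)/\pi=w(a).
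\]
This proves \eqref{eq:viol}, and with it \eqref{eq:Lev}.

\paragraph{Edge modes at infinity.}
Let $|k|>k_0$ and $\sigma=\sign(k)$. By Lemmas~\ref{lem:J} and \ref{lem:lines}, the edge modes are the zeros of $J$ in the gap with $\omega\ne|k|$. We divide $J=0$ by $\nu\omega k|k|$ and compute $(\mu+s)^2$ from \eqref{eq:vieta}. The equation becomes
\begin{equation}\label{eq:disp}
 \sigma a\,\frac{\omega}{\nu k^2}+\frac{\sigma(1-a)}{\nu\omega}
 =\left(2+\frac{c}{k^2}+\frac{2\sqrt{\wb^2-\omega^2}}{\nu k^2}\right)^{1/2}.
\end{equation}
Its right side exceeds $\sqrt2$, and we recall that $\omega<\wb\sim\nu k^2$.

Suppose $\sigma a<\sqrt2$. For some $\delta>0$ and all large $|k|$, the first term on the left is at most $\sqrt2-\delta$. Hence every edge mode has $\omega<|1-a|/(\nu\delta)$, which is the claimed bound.

Suppose $\sigma a>\sqrt2$. Then $\sigma a=|a|$ and $\sigma(1-a)<0$. As $\omega$ runs from $0$ to $\wb$, the left side increases with positive derivative from $-\infty$ to $|a|+o(1)$, while the right side decreases to $\sqrt2+o(1)$. For large $|k|$ there is thus exactly one solution $\omega(k)$, and it is analytic in $k$. It obeys $\omega>\sqrt2\,\nu k^2/|a|>|k|$, so it is an edge mode and its frequency diverges. By \eqref{eq:disp}, any accumulation point $\beta$ of $\omega/\wb$ satisfies $a^2\beta^2=2(1+\sqrt{1-\beta^2})$. Dividing by $1+\sqrt{1-\beta^2}$ gives $\sqrt{1-\beta^2}=1-2/a^2$, which is \eqref{eq:beta}. Finally $0<\beta<1$, and \eqref{eq:vieta} yields $s\sim\sqrt{1-\beta}\,|k|$ and $\mu\sim\sqrt{1+\beta}\,|k|$. So the transverse momenta diverge too, and the proof of Thm.~\ref{thm:main} is complete. \qed

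\begin{rem}\label{rem:gauge}
In \eqref{eq:Lev} and \eqref{eq:viol} one may use any section that is regular near the arc of $\mathbb R\cup\{\infty\}$ to which the path of integration converges. Indeed, its ratio to $\widehat\psi$ has a continuous logarithm $\ell$ on a thin neighborhood of that arc. By \eqref{eq:S}, $S$ gets multiplied by $\exp(\ell(\bar z)-\ell(z))$, and this exponent tends to $0$ at the endpoints. In particular, this covers the singular sections allowed in \cite{GJT21}.
\end{rem}

\begin{rem}
The two ways in which Levinson's theorem fails are the two signs of $j/a$ at the end of the $k$-axis where $ak>0$. A negative sign produces a winding but no branch merging at infinity. A positive sign produces such a branch but no winding.
\end{rem}

\appendix

\section{Chern number of the upper band}\label{app:chern}

Let $d=\omega_+(\omega_++m)$, which is positive on $\mathbb C$. Since $1-m/\omega_+=|z|^2/d$, the section \eqref{eq:section} equals
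\[
 \widehat\psi^\infty=\tfrac1{\sqrt2}\big(z/\omega_+,\ 1+\ii\kappa z/d,\ \ii-\ii kz/d\big)^T ,
\]
so it is smooth at $z=0$ as well. Being a unit vector, it satisfies
\[
 \tr\big(P[\partial_kP,\partial_\kappa P]\big)\,\dd k\wedge\dd\kappa=\dd\langle\widehat\psi^\infty,\dd\widehat\psi^\infty\rangle .
\]
In polar coordinates $z=\rho\ee^{\ii\varphi}$, and with $q=m/\omega_+$,
\[
 \widehat\psi^\infty=\tfrac{\ee^{\ii\varphi}}{\sqrt2}\big(\rho/\omega_+,\ \cos\varphi-\ii q\sin\varphi,\ \sin\varphi+\ii q\cos\varphi\big)^T,
 \qquad
 \langle\widehat\psi^\infty,\partial_\varphi\widehat\psi^\infty\rangle=\ii(1-q).
\]
By Stokes' theorem, the disc of radius $\rho$ contributes $1-q(\rho)$ to $C_+$. This tends to $2$ as $\rho\to\infty$, which proves \eqref{eq:chern}.

\begin{thebibliography}{99}

\bibitem{Bal26}
Bal, G. (2026) \textit{A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems.} arXiv:2610.05616

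\bibitem{DMV17}
Delplace, P., Marston, J. B., and Venaille, A. (2017) \textit{Topological origin of equatorial waves.} Science \textbf{358} 1075--1077

\bibitem{GJT21}
Graf, G. M., Jud, H., and Tauber, C. (2021) \textit{Topology in shallow-water waves: a violation of bulk-edge correspondence.} Communications in Mathematical Physics \textbf{383} 731--761; arXiv:2001.00439

\bibitem{GP13}
Graf, G. M., and Porta, M. (2013) \textit{Bulk-edge correspondence for two-dimensional topological insulators.} Communications in Mathematical Physics \textbf{324} 851--895

\bibitem{GT24}
Graf, G. M., and Tarantola, A. (2024) \textit{Boundary conditions and violations of bulk-edge correspondence in a hydrodynamic model.} arXiv:2410.13940

\bibitem{Hatsugai93}
Hatsugai, Y. (1993) \textit{Chern number and edge states in the integer quantum Hall effect.} Physical Review Letters \textbf{71} 3697

\bibitem{KS25}
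Kellendonk, J., and Stoiber, T. (2025) \textit{The role of self-adjoint extensions in the bulk-edge correspondence.} arXiv:2510.01368

\bibitem{Matsuno66}
Matsuno, T. (1966) \textit{Quasi-geostrophic motions in the equatorial area.} Journal of the Meteorological Society of Japan \textbf{44} 25--43

\bibitem{Souslov19}
Souslov, A., Dasbiswas, K., Fruchart, M., Vaikuntanathan, S., and Vitelli, V. (2019) \textit{Topological waves in fluids with odd viscosity.} Physical Review Letters \textbf{122} 128001

\bibitem{TDV19}
Tauber, C., Delplace, P., and Venaille, A. (2019) \textit{A bulk-interface correspondence for equatorial waves.} Journal of Fluid Mechanics \textbf{868}; arXiv:1812.05488

\bibitem{TDV20}
Tauber, C., Delplace, P., and Venaille, A. (2019) \textit{Anomalous bulk-edge correspondence in continuous media.} arXiv:1902.10050

\bibitem{TT21}
Tauber, C., and Thiang, G. C. (2021) \textit{Topology in shallow-water waves: a spectral flow perspective.} arXiv:2110.04097

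\end{thebibliography}
\end{document}
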